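# A Cayley-style proof of the algebraization theorem for Arieli–Avron bilattice logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rivieccio proved that the Arieli–Avron logic $\mathcal{LB}_\supset$ is algebraizable, that its algebras are the implicative bilattices, that each of these is a product $L\odot L$ over a classical implicative lattice, and that the four-element one generates the variety. We give a short proof of all four statements. The key observation is that two of the axioms make the maps $z\mapsto a\supset z$ a homomorphic image of both lattices of the bilattice. This image is the factor $L$.

## 1. The theorem

### Algebras

A *bilattice* consists of two lattices $(B,\wedge,\vee)$ and $(B,\otimes,\oplus)$, with orders $\le_t$ and $\le_k$, and an involution $\neg$ that reverses $\le_t$ and preserves $\le_k$. Equivalently, $\neg$ satisfies

$$
\begin{gathered}
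x=\neg\neg x,\qquad \neg(x\wedge y)=\neg x\vee\neg y,\qquad \neg(x\vee y)=\neg x\wedge\neg y,\\
\neg(x\otimes y)=\neg x\otimes\neg y,\qquad \neg(x\oplus y)=\neg x\oplus\neg y .
\end{gathered}\tag{N}
$$

No bounds, distributivity or interlacing are assumed. An *implicative bilattice* is a bilattice with an operation $\supset$ satisfying:

- (IB1) $(x\supset x)\supset y=y$
- (IB2) $x\supset(y\supset z)=(x\wedge y)\supset z=(x\otimes y)\supset z$
- (IB3) $((x\supset y)\supset x)\supset x=x\supset x$
- (IB4) $(x\vee y)\supset z=(x\supset z)\wedge(y\supset z)=(x\oplus y)\supset z$
- (IB5) $x\le_t(x\supset y)\supset(x\otimes y)$
- (IB6) $\neg(x\supset y)\supset z=(x\wedge\neg y)\supset z$.

Let $(L,\sqcap,\sqcup)$ be a lattice with top $1$ and a binary operation $\to$. It is *Brouwerian* if $w\sqcap u\le v\iff w\le u\to v$. It is a *classical implicative lattice* if it is distributive and

$$u\sqcap(u\to v)=u\sqcap v,\qquad u\sqcup(u\to v)=1.\tag{C}$$

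The algebra $L\odot L$ consists of the pairs $x=(x_1,x_2)\in L^2$, with

$$
\begin{aligned}
x\wedge y&=(x_1\sqcap y_1,\ x_2\sqcup y_2),& x\vee y&=(x_1\sqcup y_1,\ x_2\sqcap y_2),\\
x\otimes y&=(x_1\sqcap y_1,\ x_2\sqcap y_2),& x\oplus y&=(x_1\sqcup y_1,\ x_2\sqcup y_2),\\
x\supset y&=(x_1\to y_1,\ x_1\sqcap y_2),& \neg x&=(x_2,x_1).
\end{aligned}
$$

Its $\supset$-free reduct is a bilattice. Let $\mathbf 2=\{0,1\}$ carry the classical operations, and put $\mathbf 4=\mathbf 2\odot\mathbf 2$ and $D=\{x\in\mathbf 4:x_1=1\}$.

### The logic

Take a bilattice $B$ with a $\le_t$-greatest element $\mathsf t$, and a nonempty proper subset $F$ that is a prime filter of both lattices. Set $a\supset b=b$ if $a\in F$, and $a\supset b=\mathsf t$ otherwise. In the logic $\mathcal{LB}_\supset$, a set $\Gamma$ entails $\varphi$ if, for every such $(B,F)$, every assignment sending $\Gamma$ into $F$ also sends $\varphi$ into $F$. One such pair is $(\mathbf 4,D)$, with $\mathsf t=(1,0)$.

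The six *negation pairs* are the five pairs of terms equated in (N), together with the pair $(\neg(x\supset y),\ x\wedge\neg y)$. Arieli and Avron's calculus $H$ has modus ponens as its only rule, and the following axiom schemes:

- $x\supset(y\supset x)$, $\ (x\supset(y\supset z))\supset((x\supset y)\supset(x\supset z))$, $\ ((x\supset y)\supset x)\supset x$;
- for $*\in\{\wedge,\otimes\}$: $\ (x*y)\supset x$, $\ (x*y)\supset y$, $\ x\supset(y\supset(x*y))$;
- for $*\in\{\vee,\oplus\}$: $\ x\supset(x*y)$, $\ y\supset(x*y)$, $\ (x\supset z)\supset((y\supset z)\supset((x*y)\supset z))$;
- $(\alpha\supset\beta)\wedge(\beta\supset\alpha)$ for each negation pair $(\alpha,\beta)$.

Write $E(x)$ for the equation $x=x\supset x$, and put

$$x\leftrightarrow y:=\big((x\supset y)\wedge(\neg y\supset\neg x)\big)\wedge\big((y\supset x)\wedge(\neg x\supset\neg y)\big).$$

**Theorem** (Rivieccio [R, Theorems 4.3.10, 5.1.5 and 5.2.1]).

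**(A)** *For an algebra $B$, the following are equivalent:*

1. *$B$ is an implicative bilattice;*
2. *$B\cong L\odot L$ for a classical implicative lattice $L$;*
3. *$B$ embeds in a power of $\mathbf 4$.*

*In particular, $\mathbf 4$ generates the variety of implicative bilattices.*

**(B)** *In implicative bilattices, $E(x\leftrightarrow y)$ is equivalent to $x=y$. For any set of formulas $\Gamma\cup\{\varphi\}$, the following are equivalent:*

1. *$\Gamma\vdash_H\varphi$;*
2. *$\Gamma$ entails $\varphi$ in $\mathcal{LB}_\supset$;*
3. *$\Gamma$ entails $\varphi$ in $(\mathbf 4,D)$;*
4. *in every implicative bilattice, every assignment satisfying $E(\gamma)$ for all $\gamma\in\Gamma$ satisfies $E(\varphi)$.*

By the definition in [BP], part (B) says that $\mathcal{LB}_\supset$ is algebraizable, with defining equation $E$, equivalence formula $\leftrightarrow$, and the implicative bilattices as its equivalent algebraic semantics. For any finitary algebraizable logic, the equivalent quasivariety is the class $\mathbf{Alg}^*$ of algebras of reduced models [BP, Chapter 5]. So the theorem also gives $\mathbf{Alg}^*\mathcal{LB}_\supset=V(\mathbf 4)$.

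## 2. Previous proofs and what is new

The equivalence of (B1)–(B3) is due to Arieli and Avron [AA]. The rest was proved in [R], by the following route:

- 49 items of derivation in $H$ (Propositions 4.2.2 and 4.2.3), together with Blok and Pigozzi's criterion and axiomatization theorem;
- 33 arithmetical consequences of (IB1)–(IB6), including the construction of a constant $\top$ (Propositions 4.3.2 and 4.3.3);
- a proof that the bilattice reduct is interlaced and distributive (Proposition 4.3.4);
- the product representation of interlaced bilattices, extended to $\supset$;
- an analysis of congruences and subdirectly irreducible algebras.

Journal treatments are [BR2] and [BJR], where the representation is extended to Brouwerian factors. The $\{\supset,\neg\}$-subreducts are studied in [R2]. I could not consult the full texts of these three papers, so the detailed comparison is with [R].

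Cabrer and Priestley [CP] give a general and conceptual product representation theorem. However, they *define* implicative bilattices as the members of $V(\mathbf 4)$. Their theorem therefore does not supply the passage from (IB1)–(IB6) to $V(\mathbf 4)$, which is the difficult step.

**What is new** is the proof, and specifically Proposition 3. It obtains $L$ directly from the axioms, using only one derived fact, the equivalence $(\ast)$. Completeness then follows from the ordinary Lindenbaum lattice of positive logic, so no bilattice identity has to be derived in $H$. None of the five items above is needed, and the Arieli–Avron theorem is reproved along the way. The proof also shows that most lattice laws for $\otimes,\oplus$ are redundant (Corollary 4).

The proof of (A) and (B) imports two textbook facts:

- prime filters separate the points of a distributive lattice;
- the deduction theorem holds in any calculus that has the first two axioms of $H$ and modus ponens as its only rule.

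**Borrowed ideas.** Pairing the value of $a$ with that of $\neg a$ is the usual twist-structure device [V, O]. It appears in [R, §5.5], as does the kernel of our map $\lambda$. The term $m$ in Lemma 1 is taken from [CP, §4]. For Hilbert algebras, the maps $z\mapsto a\to z$, with composition and pointwise meet, have been studied by Cīrulis [C1, C2]. Lemma 2 is standard.

## 3. Two preliminary lemmas

Let $A$ be any algebra with operations $\wedge,\vee,\otimes,\oplus,\supset,\neg$, and let $L$ be a Brouwerian lattice. Call $p\colon A\to L$ a *valuation* if

$$p(a\wedge b)=p(a\otimes b)=pa\sqcap pb,\qquad p(a\vee b)=p(a\oplus b)=pa\sqcup pb,\qquad p(a\supset b)=pa\to pb,$$

and $p$ agrees on the two members of every instance of a negation pair.

**Lemma 1.** *Let $p\colon A\to L$ be a valuation, and put $\hat p(a)=(pa,\,p\neg a)$.*

*(a) The map $\hat p\colon A\to L\odot L$ is a homomorphism.*

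*(b) Suppose that $A$ is a bilattice, that $p$ is onto, and that $pa\le pb$ implies $a\le_t a\otimes b$. Then $\hat p$ is an isomorphism.*

*Proof.* (a) We have $\hat p(\neg a)=(p\neg a,pa)$. For the binary operations, the displayed conditions give the first coordinates. The negation pairs give the second coordinates:

$$
\begin{gathered}
p\neg(a\wedge b)=p\neg(a\oplus b)=p\neg a\sqcup p\neg b,\qquad
p\neg(a\vee b)=p\neg(a\otimes b)=p\neg a\sqcap p\neg b,\\
p\neg(a\supset b)=pa\sqcap p\neg b .
\end{gathered}
$$

(b) Suppose $\hat p(a)=\hat p(b)$. Then $a\le_t a\otimes b$ and $\neg a\le_t\neg a\otimes\neg b=\neg(a\otimes b)$. Since $\neg$ reverses $\le_t$, we get $a=a\otimes b$. Symmetrically $b=b\otimes a$, so $a=b$.

For surjectivity, let $m(x,y)=(x\otimes(x\vee y))\oplus(y\otimes(x\wedge y))$. In $L\odot L$, absorption gives $m(x,y)=(x_1,y_2)$. Hence $\hat p(m(a,\neg b))=(pa,pb)$, which is an arbitrary pair. ∎

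**Lemma 2.** *For a lattice $L$ with top $1$ and a binary operation $\to$, the following are equivalent:*

*(i) $L$ is Brouwerian and satisfies Peirce's law $(u\to v)\to u\le u$;*

*(ii) $L$ is a classical implicative lattice;*

*(iii) $L$ embeds in a power of $\mathbf 2$.*

*Proof.* (i)⇒(ii). The map $v\mapsto u\sqcap v$ has a right adjoint, so it preserves joins and $L$ is distributive. The first identity in (C) follows from $u\sqcap(u\to v)\le v\le u\to v$. For the second, put $w=u\sqcup(u\to v)$. Then $w\to v\le u\to v\le w$, so $1=(w\to v)\to w\le w$.

(ii)⇒(iii). The lattice homomorphisms $g$ from $L$ onto $\mathbf 2$ separate points. Each preserves $\to$, because (C) gives $g(u\to v)=gv$ if $gu=1$, and $g(u\to v)=1$ if $gu=0$.

(iii)⇒(i). Both conditions hold in $\mathbf 2$ and can be checked coordinatewise. ∎

## 4. The Cayley representation

**Proposition 3.** *Let $B$ be an implicative bilattice. For $a\in B$, define $\lambda_a\colon B\to B$ by $\lambda_a(z)=a\supset z$. Then $L=\{\lambda_a:a\in B\}$ is a classical implicative lattice, and $a\mapsto(\lambda_a,\lambda_{\neg a})$ is an isomorphism from $B$ onto $L\odot L$.*

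*Proof.* **Step 1: $L$ is a lattice.** For maps $f,g\colon B\to B$, define

$$f\sqcap g=f\circ g,\qquad (f\sqcup g)(z)=f(z)\wedge g(z).$$

Axioms (IB2) and (IB4) say exactly that

$$\lambda_{a\wedge b}=\lambda_{a\otimes b}=\lambda_a\sqcap\lambda_b,\qquad \lambda_{a\vee b}=\lambda_{a\oplus b}=\lambda_a\sqcup\lambda_b .$$

Thus $(L,\sqcap,\sqcup)$ is a homomorphic image of $(B,\wedge,\vee)$. It is therefore a lattice, and $\lambda$ is monotone with respect to $\le_t$. By (IB1), every $\lambda_{b\supset b}$ is the identity map. This map is neutral for $\sqcap$, so it is the top element $1$ of $L$.

**Step 2: the order of $L$.** We claim that

$$\lambda_a\le\lambda_b\iff\lambda_{a\supset b}=1\iff a\le_t a\otimes b.\tag{$\ast$}$$

If $\lambda_a\sqcup\lambda_b=\lambda_b$, then evaluating at $b$ gives $b\supset b\le_t a\supset b$, and applying $\lambda$ gives $\lambda_{a\supset b}=1$. If $\lambda_{a\supset b}$ is the identity map, then (IB5) reads $a\le_t a\otimes b$. If $a\le_t a\otimes b$, then applying $\lambda$ gives $\lambda_a\le\lambda_a\sqcap\lambda_b\le\lambda_b$.

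**Step 3: implication.** By $(\ast)$ and (IB2),

$$\lambda_c\sqcap\lambda_a\le\lambda_b\iff\lambda_{(c\wedge a)\supset b}=1\iff\lambda_{c\supset(a\supset b)}=1\iff\lambda_c\le\lambda_{a\supset b}.$$

So $L$ is Brouwerian, with $\lambda_a\to\lambda_b=\lambda_{a\supset b}$. Applying $\lambda$ to (IB3) gives $((u\to v)\to u)\to u=1$, which is Peirce's law. By Lemma 2, $L$ is a classical implicative lattice.

Finally, (IB6) says that $\lambda_{\neg(a\supset b)}=\lambda_{a\wedge\neg b}$, and the other five negation pairs are identities of $B$. Hence $\lambda$ is a surjective valuation. By $(\ast)$, Lemma 1(b) applies. ∎

## 5. Proof of the theorem

### Part (A)

(1)⇒(2) is Proposition 3.

(2)⇒(3). By Lemma 2, $L$ embeds in some $\mathbf 2^I$. So $L\odot L$ embeds in $\mathbf 2^I\odot\mathbf 2^I\cong\mathbf 4^I$.

(3)⇒(1). It suffices to check the axioms in $\mathbf 4$. There the map $z\mapsto x\supset z$ is the identity if $x_1=1$, and is constantly $\mathsf t$ if $x_1=0$. This gives (IB1), (IB2) and (IB4). It also gives (IB3) and (IB6), because in each of these the two antecedents have the same first coordinate. The right side of (IB5) is $\mathsf t$ unless $x_1\le y_1$, in which case it is $(x_1,x_2\sqcap y_2)\ge_t x$. ∎

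### Part (B)

Let $L$ be a classical implicative lattice. In $L\odot L$ we have $x\supset x=(1,x_1\sqcap x_2)$, so

$$E(x)\iff x_1=1.\tag{$\ast\ast$}$$

The first coordinate of $x\leftrightarrow y$ is

$$(x_1\to y_1)\sqcap(y_2\to x_2)\sqcap(y_1\to x_1)\sqcap(x_2\to y_2),$$

which is $1$ exactly when $x=y$. By (A), this proves the first assertion.

(1)⇒(2). Let $(B,F)$ be one of the pairs defining $\mathcal{LB}_\supset$. Since $F$ is a prime filter of both lattices, $\mathsf t\in F$ and $\neg\mathsf t\notin F$, the characteristic function of $F$ is a valuation into $\mathbf 2$. Under such a valuation, the axioms in the first three groups evaluate as classical tautologies, and the negation axioms have value $1$ by definition. Modus ponens preserves the value $1$.

(2)⇒(3). The pair $(\mathbf 4,D)$ is one of those defining $\mathcal{LB}_\supset$.

(3)⇒(4). By $(\ast\ast)$, condition (3) is condition (4) for the single algebra $\mathbf 4$. That condition passes to powers and subalgebras, so (A) applies.

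(4)⇒(1). Preorder the formulas by $\alpha\preceq\beta\iff\Gamma,\alpha\vdash_H\beta$. Let $L$ be the associated poset, and let $p\alpha$ be the class of $\alpha$. The consequences of $\Gamma$ form the top class $1$.

By the conjunction and disjunction axioms and the deduction theorem, $\wedge$ and $\otimes$ both give meets in $L$, while $\vee$ and $\oplus$ both give joins. The deduction theorem also gives

$$p\chi\sqcap p\alpha\le p\beta\iff\Gamma,\chi,\alpha\vdash_H\beta\iff p\chi\le p(\alpha\supset\beta).$$

So $L$ is Brouwerian, with $p\alpha\to p\beta=p(\alpha\supset\beta)$. It satisfies Peirce's law by the third axiom, and the negation axioms make $p$ a valuation.

By Lemma 1(a), Lemma 2 and part (A), $\hat p$ is an assignment in the implicative bilattice $L\odot L$. By $(\ast\ast)$, it satisfies $E(\alpha)$ exactly when $\Gamma\vdash_H\alpha$. It therefore satisfies $E(\gamma)$ for all $\gamma\in\Gamma$. By (4) it satisfies $E(\varphi)$, so $\Gamma\vdash_H\varphi$. ∎

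This completes the proof of the theorem.

## 6. Two by-products

**Corollary 4.** *Axiomatize implicative bilattices by the lattice laws, (N) and (IB1)–(IB6). Then the lattice laws for $\otimes,\oplus$ can be replaced by the single identity $x\otimes y=y\otimes x$.*

*Proof.* This is the only lattice law for $\otimes,\oplus$ in $B$ that Lemma 1 and Proposition 3 use. So the weaker axioms already give $B\cong L\odot L$. ∎

Axiom (IB3) was used in Proposition 3 only to obtain Peirce's law. Without it, the same proof gives $B\cong L\odot L$ with $L$ Brouwerian, the more general representation mentioned in Section 2.

## Appendix. The implication-free results

Nothing above depends on this appendix. It shows that Lemma 1 also yields the principal implication-free results of [R]; see also [BR1]. We drop $\supset$ and $\to$ from all definitions. Lemma 1 then holds for arbitrary lattices $L$, with the same proof.

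### A.1. Product representation

A bilattice is *interlaced* if its four binary operations are monotone in both orders.

**Claim.** *Every interlaced bilattice is isomorphic to $L\odot L$ for a lattice $L$.*

See [MRS], [R, Chapter 2] and, for the history, [D]. The idea of composing the two orders is taken from [R].

*Proof.* Write $a\preceq b$ if $a\le_t c\le_k b$ for some $c$. Note that

$$a\le_k d\le_t b\quad\text{implies}\quad a=a\otimes d\le_t a\otimes b\le_k b.\tag{$\dagger$}$$

Hence $\preceq$ is a preorder. Let $p\colon B\to L$ be the map onto the associated poset.

The four operations are idempotent and preserve $\preceq$. So the lower bounds $a\wedge b$ and $a\otimes b$ of $a,b$ are greatest lower bounds for $\preceq$. Likewise $a\vee b$ and $a\oplus b$ are least upper bounds. Thus $L$ is a lattice and $p$ is a valuation.

If $a\le_t c\le_k b$, then $a=a\wedge c\le_k a\wedge b\le_t b$, so $a\le_t a\otimes b$ by $(\dagger)$. Lemma 1(b) applies. ∎

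A bilattice is *distributive* if each of its four binary operations distributes over the others, as happens in $\mathbf 4$. Such a bilattice is interlaced, and its factor $L$ is distributive, so $L$ embeds in a power of $\mathbf 2$. Hence the distributive bilattices are exactly the algebras that embed in powers of $\mathbf 4$.

### A.2. The algebras of $\mathcal{LB}$

Let $\mathcal{LB}$ be the implication-free logic of $(\mathbf 4,D)$. A *filter* of an algebra $A$ is a subset $F$ such that $(A,F)$ is a model of $\mathcal{LB}$. The class $\mathbf{Alg}\,\mathcal{LB}$ consists of the algebras on which equality is the only congruence compatible with all filters.

**Claim** [R, Theorem 3.4.5]. *$\mathbf{Alg}\,\mathcal{LB}$ is the class of distributive bilattices.*

*Proof.* If $A\le\mathbf 4^I$, the sets $\{a:a(i)\in D\}$ are filters. Suppose a congruence compatible with them relates $a$ to $b$. It also relates $\neg a$ to $\neg b$, so $a(i)$ and $b(i)$ agree in both coordinates for every $i$. Thus $a=b$.

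Conversely, let $A\in\mathbf{Alg}\,\mathcal{LB}$. Relate $a$ to $b$ if $f(a)\in F\iff f(b)\in F$ for all filters $F$ and all unary polynomials $f$. This is a congruence compatible with all filters, so it is equality. If an identity $s=t$ holds in $\mathbf 4$, then $\chi(s,\bar z)$ and $\chi(t,\bar z)$ entail each other for every formula $\chi$. So the values of $s$ and $t$ in $A$ are related, and hence equal. Thus $A$ satisfies every identity of $\mathbf 4$. ∎

### A.3. The sequent calculus

Sequents $\Gamma\rhd\Delta$ have finite nonempty sides. The calculus of [AA], as presented in [R, §3.1], has the identity axiom and cut, and weakening is derivable. Its logical rules are the classical left and right rules that treat:

- $\wedge,\otimes$ as conjunction, and $\vee,\oplus$ as disjunction;
- $\neg(\alpha\vee\beta)$ and $\neg(\alpha\otimes\beta)$ as the conjunction of $\neg\alpha,\neg\beta$;
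- $\neg(\alpha\wedge\beta)$ and $\neg(\alpha\oplus\beta)$ as their disjunction;
- $\neg\neg\alpha$ as $\alpha$.

**Claim** [R, Theorem 3.5.1]. *This calculus is algebraizable with respect to distributive bilattices. With $\gamma=\bigwedge\Gamma$ and $\delta=\bigvee\Delta$, the translations are*

$$\tau(\Gamma\rhd\Delta)=\{\gamma\wedge(\gamma\otimes\delta)=\gamma\},\qquad \rho(\alpha=\beta)=\{\alpha\rhd\beta,\ \beta\rhd\alpha,\ \neg\alpha\rhd\neg\beta,\ \neg\beta\rhd\neg\alpha\}.$$

*Proof.* Say that an assignment $h$ in $\mathbf 4$ *satisfies* $\Gamma\rhd\Delta$ if $h(\gamma)_1\le h(\delta)_1$. The axiom is always satisfied, and the rules preserve satisfaction.

Conversely, suppose $\Gamma\rhd\Delta$ is not derivable from a set $S$ of sequents. By Zorn's lemma, extend $(\Gamma,\Delta)$ to a maximal pair $(T,U)$ such that no sequent with left side in $T$ and right side in $U$ is derivable from $S$. By the identity axiom, weakening and cut, $U$ is the complement of $T$. The logical rules then make the characteristic function $p$ of $T$ a valuation. So $\hat p$ satisfies $S$ but not $\Gamma\rhd\Delta$.

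Thus derivability between sequents is consequence in $\mathbf 4$. By A.1, equational consequence in distributive bilattices is also consequence in $\mathbf 4$.

In $\mathbf 4$ we have $x\wedge(x\otimes y)=(x_1\sqcap y_1,x_2)$, so a sequent and its $\tau$-translation are satisfied by the same assignments. The same holds for an equation and its $\rho$-translation, which compares both coordinates. Hence $\tau$ and $\rho$ are mutually inverse interpretations of the two consequence relations. ∎
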